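\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vph}{\varphi}
\newcommand{\vare}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\dn}{{\underline{\,\cdot\,}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\simp}{\mathrm{sim}}

\begin{document}

\title[Fractional smoothness and $L_p$-approximation]{Malliavin fractional smoothness for L\'evy processes and approximation in $L_p$}
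\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, let $X$ be a L\'evy process which is an $L_p$-martingale, and let $Y$ stand for $X$ or its stochastic exponential. For a class of stochastic integrals, studied in $L_2$ by C.~Geiss, S.~Geiss and Laukkarinen, we determine the $L_p$-error of the approximation by increments of $Y$. The rate $N^{-\theta/2}$ on $N$ equidistant steps is equivalent to Malliavin fractional smoothness $\theta$ in $L_p$ if and only if $\theta<\theta_*$. Here $\theta_*=1$ for the Brownian motion, $\theta_*=2/p$ for compound Poisson processes, and $\theta_*=\min\{1,2/p\}$ in all other cases. We also treat non-equidistant nets, the limiting rate, and the rates beyond $\theta_*$ that occur for $p<2$.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the speed at which a stochastic integral with respect to a L\'evy process $X$ can be approximated by sums over deterministic time-nets, and about how this speed reflects the Malliavin regularity of the integral. For $F=\int_{(0,1)}\vph_{s-}dX_s$ and a net $\tau=(t_k)_{k=0}^N$ the quantity in question is
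\begin{equation}\label{eq:intro}
 a_Y^{\opt}(F;\tau)=\inf\Big\|F-\sum_{k=1}^Nv_{k-1}(Y_{t_k}-Y_{t_{k-1}})\Big\|_{L_p},
\end{equation}
where $v_{k-1}$ is $\F_{t_{k-1}}$-measurable and $Y$ is $X$ or $S=\mathcal E(X)$. In Stochastic Finance this is the error of a hedge with $N$ trades, and $p$ determines how heavily large errors count.

For the (geometric) Brownian motion and $p=2$, Gobet and Temam \cite{GoT} found that irregular pay-offs slow down the convergence, and S.~Geiss and Hujo \cite{GH} identified the rates with Besov smoothness. Rates in L\'evy models were computed by Brod\'en and Tankov \cite{BT}. C.~Geiss, S.~Geiss and Laukkarinen \cite{GGL} introduced a space $\M$, which contains the Galtchouk-Kunita-Watanabe projections of all $f(X_1)\in L_2$. For $p=2$, $F\in\M$, $0<\theta<1$ and the equidistant nets $\tau_N^1$ they proved \cite[Theorem 3.6]{GGL}
\begin{equation}\label{eq:GGL}
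 F\in\B^\theta_{2,q}\iff\big(N^{\frac\theta2-\frac1q}a_Y^{\opt}(F;\tau_N^1)\big)_{N\ge1}\in\ell_q .
\end{equation}
They also showed that $\B^\eta_{2,2}$ is the class for which certain non-equidistant nets $\tau_N^\eta$ give the rate $N^{-1/2}$ \cite[Theorem 3.8]{GGL}.

For $p\ne2$ the closest work is that of S.~Geiss and Toivola \cite{GT}, who treat the Brownian motion with $2\le p<\infty$. The later results with jumps that we know of go in other directions. Rosenbaum and Tankov \cite{RT} optimize random nets in $L_2$. S.~Geiss and Nguyen \cite{GN} estimate gradient processes in BMO. Nguyen \cite{Ng} obtains upper bounds in $L_p$, $p>2$, for a scheme which also trades at the large jumps. We are not aware of a characterization of $L_p$-rates in the presence of jumps. We prove the following for $1<p<\infty$.

\medskip
(a) The equivalence \eqref{eq:GGL} holds in $L_p$ \emph{if and only if} $\theta<\theta_*$, where
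\begin{equation}\label{eq:r}
 \theta_*:=\frac2r,\qquad r:=\begin{cases}2&\text{if $X$ is a Brownian motion},\\ p&\text{if $X$ is compound Poisson},\\ \max\{p,2\}&\text{otherwise}\end{cases}
\end{equation}
(Theorem \ref{thm:main}). This is true for each $q\in[1,\infty]$, for both choices of $Y$, and in a suitable form for all nets $\tau_N^\eta$. We only assume that $X$ is a non-zero $L_p$-martingale. In particular, for $p<2$ it may be a stable process.

\smallskip
(b) We describe when the nets $\tau_N^\eta$ give the limiting rate (Theorem \ref{thm:limit}). For $p>2$, with jumps, this rate is $N^{-1/p}$, and it is governed by a Besov condition together with the weighted $p$-variation of the jumps of $\vph$.

\smallskip
(c) For $p<2$ and a pure jump process of infinite activity there are rates faster than $N^{-\theta_*/2}=N^{-1/2}$. We characterize them by a decoupling modulus of the type used by S.~Geiss and Ylinen \cite{GY} on the Wiener space (Theorem \ref{thm:beyond}).

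\medskip
Part (a) is complete, whereas (b) and (c) have restrictions. For $p<2$ and no Gaussian part, (b) needs a power-like L\'evy measure. Part (c) is proved for $Y=X$ and equidistant nets, up to a dilation exponent of the L\'evy measure. We do not compute exact asymptotic constants as in \cite[Theorem 3.8(b)]{GGL}.

In place of orthogonality we use decoupling of tangent sequences \cite{Hi,KW}, and we carry estimates for the chaos expansion over to $L_p$ by Riesz-Thorin interpolation. Describing Besov spaces by the blow-up of the integrand goes back to \cite{GH,GT}. The exponent $1/\max\{p,2\}$ is familiar from the heat semigroup Besov classes of \cite{AB}.

Section \ref{sec:prel} collects the tools, Section \ref{sec:approx} contains the results and their proofs, and Section \ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We fix $1<p<\infty$ and write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. Constants in $\lesssim$ and $\sim$ may depend on $p$, on the law of $X$ and on fixed exponents such as $\theta,q,\eta$, but not on the random variables or the nets.

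For a net $\tau$ given by $0=t_0<\dots<t_N=1$ let $J_k:=(t_{k-1},t_k]$ and $|\tau|:=\max_k|J_k|$. For $s\in J_k$ put $\ul s:=t_{k-1}$ and $\ol s:=t_k$, and let $M_\dn$ be the process $s\mapsto M_{\ul s}$. For $\eta\in(0,1]$ the net $\tau_N^\eta$ consists of $t_k=1-(1-k/N)^{1/\eta}$. The mean value theorem gives
\begin{equation}\label{eq:nets}
 \ol u-u\le\frac{(1-u)^{1-\eta}}{\eta N}\qquad\text{and}\qquad|J_k|\ge\frac{(1-t_k)^{1-\eta}}{\eta N}.
\end{equation}
Finally, $b_j:=1-2^{-j}$ for $j\ge0$.

\subsection{L\'evy processes}
Let
\[ X_t=\sigma W_t+\int_{(0,t]\times(\R\setminus\{0\})}x\,\widetilde\cN(ds,dx),\qquad t\in[0,1],\]
be a non-zero L\'evy process with $X_1\in L_p$ and $\E X_1=0$. Here $\cN$ is the jump measure and $\widetilde\cN=\cN-ds\,\nu(dx)$. In \eqref{eq:r}, ``Brownian motion'' means $\nu=0$, and ``compound Poisson'' means $\sigma=0$ and $\nu(\R)<\infty$. We use the augmented natural filtration $(\F_t)$, take $\F=\F_1$, and write $\E_t:=\E(\cdot|\F_t)$.

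Martingales are taken c\`adl\`ag. Each of them is a sum of stochastic integrals with respect to $\sigma W$ and $\widetilde\cN$ \cite[Theorem III.4.34]{JS}, so that
\begin{equation}\label{eq:repr}
 [M]_t=\sigma^2\int_0^tf_s^2\,ds+\int_{(0,t]\times\R}g^2\,d\cN\qquad\text{with predictable }f,g.
\end{equation}
With $\mu:=\sigma^2\delta_0+x^2\nu(dx)$, every $G\in L_2$ has a chaos expansion $G=\sum_nI_n(g_n)$ with kernels in $L_2((dt\otimes\mu)^{\otimes n})$, see \cite{Ito}. We put $\Pi_nG:=I_n(g_n)$.

\subsection{Martingale inequalities}
We use the following known results.
\begin{enumerate}
\item[(B)] For a Hilbert space valued martingale with $M_0=0$ one has $\|M_t\|_p\sim\|[M]_t^{1/2}\|_p$ \cite{MR}. For real $M$ and $p\ge2$, moreover, $\E[M]_t^{p/2}\sim\E\langle M\rangle_t^{p/2}+\E\sum_{u\le t}|\Delta M_u|^p$ (the continuous time form of \cite[Theorem 21.1]{Bu}).
\item[(D)] $\|(\sum_i\sup_t|\E_tZ_i|^2)^{1/2}\|_p\lesssim\|(\sum_iZ_i^2)^{1/2}\|_p$ \cite[Theorem 3.2.7]{HNVW}.
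\item[(T)] If $(d_k)$ and $(d_k')$ are non-negative adapted sequences such that $d_k$ and $d_k'$ have the same conditional law given the past, then $\E(\sum_kd_k)^{p/2}\sim\E(\sum_kd_k')^{p/2}$ and $\E\max_kd_k^p\le2\,\E\max_kd_k'^{\,p}$ \cite{Hi}, \cite[Section 5.2]{KW}.
\end{enumerate}

\subsection{The norm of a stochastic integral}
Let $X'$ be a copy of $X$ on a second probability space, with jump measure $\cN'$, and let $Q$ be the random measure $d[X']$. For a function, respectively a process, $\psi$ on $(0,1)$ we let
\[ \|\psi\|_*:=\Big(\E'\Big(\int\psi^2dQ\Big)^{\frac p2}\Big)^{\frac1p},\qquad\tn\psi:=\big\|\,\|\psi\|_*\big\|_p .\]
The norm $\|\cdot\|_*$ is rearrangement invariant and ignores Lebesgue null sets. Put $\kappa(h):=\|\one_{(0,h]}\|_*\sim\|X_h\|_p$.

\begin{lemma}\label{lem:dec}
\begin{enumerate}[{\rm(i)}]
\item For predictable $\psi$ one has $\|(\int\psi^2d[X])^{1/2}\|_p\sim\tn\psi$. Hence $\|\int\psi\,dX\|_p\sim\tn\psi$ if this is finite.
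\item If $X$ is compound Poisson, then $\|M_b-M_a\|_p^p\sim\E\sum_{a<u\le b}|\Delta M_u|^p$ for all $L_p$-martingales $M$.
\item Let $(a_i,c_i]$ be finitely many disjoint intervals, and let $\chi^i$ be a martingale on $[a_i,c_i)$. Then
\[ \tn{\textstyle\sum_i\chi^i_{a_i}\one_{(a_i,c_i)}}\lesssim\tn{\textstyle\sum_i\chi^i\one_{(a_i,c_i)}}\lesssim\tn{\textstyle\sum_i\chi^i_{c_i}\one_{(a_i,c_i)}},\]
where for the second inequality $\chi^i$ is assumed to be closed by $\chi^i_{c_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For predictable $g\ge0$ we have $\E(\int g\,d\cN)^{p/2}\sim\E\E'(\int g\,d\cN')^{p/2}$. Indeed, for simple $g$ this is (T). The relation survives bounded pointwise limits of functions vanishing for $|x|\le\vare$, and then increasing limits. Taking $g=\psi^2x^2$ gives (i).

In the situation of (ii), $\cN'$ consists of a Poisson number $n$ of i.i.d.\ points. The event $n=1$ and the bound $(\sum_{i\le n}y_i^2)^{p/2}\le n^{p/2}\sum_i|y_i|^p$ show that $\E'(\int g^2d\cN')^{p/2}\sim\int|g|^pds\,d\nu$. Now use \eqref{eq:repr} and (B).

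For (iii) fix $Q$ and let $Q_i:=Q((a_i,c_i))$. Apply (D) to $Z_i=Q_i^{-1/2}\int_{(a_i,c_i)}\chi^idQ$, with $0/0:=0$, and to $Z_i=Q_i^{1/2}\chi^i_{c_i}$.
\end{proof}

For $p<2$ we let
\[ \Phi(u):=\sigma^2u^2+\int\min\{|ux|^2,|ux|^p\}\,\nu(dx),\qquad u\ge0.\]
The function $\Phi(u)/u^p$ is non-decreasing and $\Phi(u)/u^2$ is non-increasing. We call $\beta\in[p,2]$ \emph{admissible} if $\Phi(\lambda u)\lesssim\lambda^\beta\Phi(u)$ for $\lambda,u\ge1$. The value $\beta=r$ is always admissible. The Orlicz description in (iii) below is classical, cf.\ \cite{RR}.

\begin{lemma}\label{lem:norm}
\begin{enumerate}[{\rm(i)}]
\item For $p\le2$ and an interval $J$ of length $h$,
\[ \kappa(h)\Big(\frac1h\int_J|\psi|^pds\Big)^{\frac1p}\le\|\psi\one_J\|_*\le\kappa(h)\Big(\frac1h\int_J\psi^2ds\Big)^{\frac12}.\]
\item For $p\ge2$ one has $\|\psi\|_*\sim\|\psi\|_{L_r(0,1)}$.
\item For $p<2$ one has $\|\psi\|_*\sim\inf\{t>0:\int_0^1\Phi(|\psi|/t)ds\le1\}$. In particular, $\|\psi\|_*^p\lesssim1+\int_0^1\Phi(|\psi|)ds$, and $\|\psi\|_*\le2$ implies $\int_0^1\Phi(|\psi|)ds\lesssim1$.
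\item For $0<\vare\le h\le1$ one has $\kappa(h)\lesssim(h/\vare)\kappa(\vare)$ and $\kappa(\vare)\lesssim(\vare/h)^{1/r}\kappa(h)$. For $p<2$ any admissible $\beta$ may replace $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance under cyclic shifts of $J$, the probability measure $Q/Q(J)$ on $J$ has conditional mean $ds/h$ given $Q(J)>0$ and the value of $Q(J)$. Jensen's inequality, once for $Q/Q(J)$ and once for the conditional expectation, gives (i). For $p\ge2$ it gives $\|\psi\|_*\le\kappa(1)\|\psi\|_{L_p}$. If $\nu\ne0$, the converse follows from the event that $X'$ has exactly one jump of modulus larger than a suitable $\vare>0$. Since the case $\nu=0$ is trivial, (ii) follows.

(iii) Let $\phi(\lambda):=\sigma^2\lambda+\int(1-e^{-\lambda x^2})\nu(dx)$ and $\Psi(\lambda):=\int_0^1\phi(\lambda\psi_s^2)ds$. Then $\E'\exp(-\lambda\int\psi^2dQ)=e^{-\Psi(\lambda)}$, so that
\[ \|\psi\|_*^p=c_p\int_0^\infty(1-e^{-\Psi(\lambda)})\frac{d\lambda}{\lambda^{1+p/2}},\qquad\int_0^1\Psi(\lambda)\frac{d\lambda}{\lambda^{1+p/2}}\sim\int_0^1\Phi(|\psi|)ds.\]
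Normalize $\psi$ so that the last integral equals $1$. Then $\|\psi\|_*\lesssim1$. Concavity of $\Psi$ gives $\Psi(1)\lesssim1$, hence $1-e^{-\Psi}\gtrsim\Psi$ on $(0,1]$ and $\|\psi\|_*\gtrsim1$.

(iv) The first estimate is the triangle inequality. The second follows from (ii) for $p\ge2$. For $p<2$ it follows from $\Phi(1/\kappa(h))\sim1/h$, which is a case of (iii).
\end{proof}

\begin{definition}
We say that $X$ has \emph{index} $\alpha$ if either $p\ge2$ and $\alpha=r$, or $p<2$ and $\Phi(u)\sim u^\alpha$ for $u\ge1$. In both cases $\|\psi\|_*\sim\|\psi\|_{L_\alpha(0,1)}$.
\end{definition}

For $p<2$ the index is $2$ if and only if $\sigma\ne0$. It is $p$ if $\sigma=0$ and $\int|x|^p\nu(dx)<\infty$. It is $\alpha$ for stable and tempered stable processes of order $\alpha\in(p,2)$.

\subsection{Besov spaces}
For $\rho\in[0,1]$ let $T_\rho:=\sum_n\rho^n\Pi_n$. By Mehler's formula (\cite{Nu} for the Gaussian part, \cite{Su} for the jump part) these operators are symmetric and Markovian. Thus they are contractions on $L_1$ and $L_\infty$, and $P_t:=T_{e^{-t}}$ is a strongly continuous semigroup on $L_p$. Its generator is denoted by $-L$. Each $T_\rho$ commutes with each $\E_t$.

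\begin{definition}
For $\theta>0$, $q\in[1,\infty]$ and an integer $m>\theta/2$ let $\B^\theta_{p,q}$ be the real interpolation space $(L_p,\operatorname{Dom}(L^m))_{\theta/(2m),q}$.
\end{definition}

The space does not depend on $m$, and with $w_m(F,t):=\sup_{u\le t}\|(1-P_u)^mF\|_p$ one has
\begin{equation}\label{eq:besov}
 \|F\|_{\B^\theta_{p,q}}\sim\|F\|_p+\big\|(2^{i\theta/2}w_m(F,2^{-i}))_{i\ge0}\big\|_{\ell_q},
\end{equation}
see \cite[Section 3.4]{BB} and \cite[Section 1.13]{Tr}. For $\theta<1$, reiteration gives $\B^\theta_{p,q}=(L_p,\operatorname{Dom}((1+L)^{1/2}))_{\theta,q}$. So for $p=2$ we get the spaces of \cite{GGL}, and on the Wiener space, by Meyer's inequalities, those of \cite{GT}.

\subsection{The random variables to approximate}
Let
\[ \xi_t:=\big(\sigma W_t,\ \cN((0,t]\times\cdot)\big)\]
and let $\G_t$ be the completed $\sigma$-algebra generated by $\xi_t$. The space $L_2(\G_t)$ consists of the sums $\sum_nI_n(g_n\one_{(0,t]}^{\otimes n})$ in which $g_n\in L_2(\mu^{\otimes n})$ does not depend on time. This is the chaos expansion for $\xi_t$, cf.\ \cite{BG}.

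\begin{definition}
An $L_p$-martingale $(\vph_t)_{t\in[0,1)}$ is \emph{symmetric} if $\vph_t$ is $\G_t$-measurable for all $t$. The space $\M_p$ consists of all $F=\int_{(0,1)}\vph_{s-}dX_s$ with symmetric $\vph$ and $\tn\vph<\infty$. We write $F_t:=\E_tF$.
\end{definition}

By the above description of $L_2(\G_t)$, the space $\M_2$ is the space $\M$ of \cite{GGL}. Lemma \ref{lem:dec} shows that $\M_p=\M\cap L_p$ for $p\ge2$, and that
\begin{equation}\label{eq:phi}
 \kappa(1-t)\|\vph_t\|_p\lesssim\tn\vph\sim\|F\|_p .
\end{equation}
By \eqref{eq:phi}, Doob's inequality and Fatou's lemma, $\M_p$ is closed in $L_p$. Moreover, $T_\rho\vph$ is symmetric and
\begin{equation}\label{eq:TF}
 T_\rho F=\int_{(0,1)}\rho\,(T_\rho\vph)_{s-}dX_s\in\M_p .
\end{equation}
To see this, note that $T_\rho(G(X_b-X_a))=\rho(T_\rho G)(X_b-X_a)$ for $G\in L_p(\F_a)$. For square integrable factors this is read off from the chaos expansion, and in general it follows by truncating $G$ and the jumps. Riemann sums then give \eqref{eq:TF} for $F_t$ with $t<1$, and we let $t\uparrow1$.

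Put $\gamma:=\min\{1/p,1-1/p\}$. By the Riesz-Thorin theorem, an operator that is bounded by $C$ on $L_1$ and $L_\infty$, and by $\vare$ on $L_2$, is bounded by $2C^{1-2\gamma}\vare^{2\gamma}$ on $L_p$.

\begin{lemma}\label{lem:RT}
Let $0\le v<u\le1$, $\rho:=v/u$, $t>0$ and $G\in L_p(\G_u)$.
\begin{enumerate}[{\rm(i)}]
\item $\E(\E_vG|\G_u)=T_\rho G$.
\item $\|(1-\E_v)P_tG\|_p\lesssim((1-\rho)/t)^\gamma\|G\|_p$.
\item If $\E G=0$, $0\le\rho'\le\rho$, $m\ge1$ and $k\ge0$, then
\[ \|(1-e^{-t}P_t)^m\E_vT_{\rho'}^kG\|_p\le C_m\Big(\frac t{(k+1)(1-\rho)}\Big)^{2\gamma m}\|G\|_p .\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\E_v$ turns the kernel $g_n\one_{(0,u]}^{\otimes n}$ into $g_n\one_{(0,v]}^{\otimes n}$, and $\E(\cdot|\G_u)$ averages the time variables over $(0,u]$. This gives (i). It also shows that $\E_v$ multiplies the $L_2$-norm of the $n$-th chaos component by $\rho^{n/2}$. Hence the $L_2(\G_u)$-norm of the operator in (ii) is $\sup_n(1-\rho^n)^{1/2}e^{-nt}\le((1-\rho)/t)^{1/2}$. The operator in (iii), composed with $1-\E$, has norm at most
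\[ \sup_{n\ge1}(2nt)^me^{-n(k+1)(1-\rho)/2}\le C_m\Big(\frac t{(k+1)(1-\rho)}\Big)^m .\]
On $L_1$ and $L_\infty$ the two operators are bounded by $2$ and $2^{m+1}$, so interpolation applies.
\end{proof}

\subsection{Dol\'eans-Dade exponential}
For $0\le a\le t\le1$ let $S^a_t=1+\int_{(a,t]}S^a_{u-}dX_u$ and $S:=S^0$. The process $S^a$ is an $L_p$-martingale independent of $\F_a$, and $S_t=S_aS^a_t$.

\section{Approximation of stochastic integrals}\label{sec:approx}

Throughout, $F\in\M_p$ has the integrand $\vph$.

\begin{definition}
Let $\Delta^X_k:=X_{t_k}-X_{t_{k-1}}$ and $\Delta_k^S:=S^{t_{k-1}}_{t_k}-1$. For $Y\in\{X,S\}$ we put
\[ a_Y^{\simp}(F;\tau):=\Big\|F-\sum_k\vph_{t_{k-1}}\Delta_k^Y\Big\|_p,\qquad a_Y^{\opt}(F;\tau):=\inf\Big\|F-\sum_kv_{k-1}\Delta_k^Y\Big\|_p,\]
with the infimum over all $v_{k-1}\in L_p(\F_{t_{k-1}})$. The symbol $a_Y$ stands for either of the two.
\end{definition}

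If $S$ does not vanish, as is assumed in \cite{GGL}, then $\Delta_k^S=(S_{t_k}-S_{t_{k-1}})/S_{t_{k-1}}$ and $a_S^{\opt}$ is the quantity \eqref{eq:intro}. With the above definition we do not need this assumption.

For an $L_p$-martingale $M$ on $[0,1)$ let $A(M;\tau):=\tn{M-M_\dn}$.

\begin{lemma}\label{lem:A}
\begin{enumerate}[{\rm(i)}]
\item One has
\[ A(M;\tau)\sim\Big(\E\E'\Big(\int_{(0,1)}Q([u,\ol u])\,d[M]_u\Big)^{\frac p2}\Big)^{\frac1p}=\tn{([M]-[M]_\dn)^{1/2}}.\]
\item Let $0\le a<b\le1$, let $M_t=M_a+\E_t(M_b-M_a)$ for $t\geq a$ with $M_b\in L_p(\F_b)$, and let $M$ be constant on $[0,a]$. If $\ol u-u\le\vare\le h:=1-a$ for $u\in(a,b]$, then
\[ A(M;\tau)\lesssim(\vare/h)^{1/r}\kappa(h)\|M_b-M_a\|_p .\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $Q$. The $L_2(Q)$-valued martingale $\int_{(0,t]}\one_{[u,\ol u]}\,dM_u$ equals $s\mapsto M_{s\wedge t}-M_{\ul s\wedge t}$ and has quadratic variation $\int_{(0,t]}Q([u,\ol u])d[M]_u$. Apply (B) and let $t\uparrow1$. The equality is Fubini's theorem.

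(ii) The function $f:=[M]-[M]_\dn=\int\one_{[u,\ol u]}\,d[M]_u$ vanishes outside $(a,1]$, and $\int f\,ds\le\vare[M]_b$. If $p\le2=r$, we use Lemma \ref{lem:norm}(i). If $p\ge2$, Minkowski's inequality gives $\|f^{1/2}\|_*\le\kappa(\vare)[M]_b^{1/2}$. In the remaining case $X$ is compound Poisson and $p<2$. Then $\|f^{1/2}\|_*^p\le\kappa(\vare)^p\sum_u|\Delta M_u|^p$ by subadditivity, and Lemma \ref{lem:dec}(ii) applies. In the last two cases we finish with Lemma \ref{lem:norm}(iv).
\end{proof}

The first theorem expresses all errors through $A$. It is the $L_p$-counterpart of \cite[Theorems 3.3 and 3.4]{GGL}; for the Brownian motion compare \cite[Theorem 5.1]{GT}.

\begin{theorem}\label{thm:red}
Let $\vph^X_t:=\vph_t$ and $\vph^S_t:=\vph_t-F_t$. There is a $\delta>0$, depending only on $p$ and $X$, such that
\[ a_Y^{\opt}(F;\tau)\sim a_Y^{\simp}(F;\tau)\sim A(\vph^Y;\tau)\]
for all nets if $Y=X$, and for $|\tau|\le\delta$ if $Y=S$. Moreover, for all $N\ge1$,
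\begin{equation}\label{eq:XS}
 a_Y(F;\tau_N^\eta)+N^{-1/r}\|F\|_p\sim A(\vph;\tau_N^\eta)+N^{-1/r}\|F\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Given $(v_{k-1})$, let $z_s:=\vph_{t_{k-1}}-v_{k-1}$ for $s\in J_k$. We claim that
\begin{equation}\label{eq:z}
 \Big\|F-\sum_kv_{k-1}\Delta_k^Y\Big\|_p\sim\tn{\vph^Y-\vph^Y_\dn+z}.
\end{equation}
For $Y=X$ this is Lemma \ref{lem:dec}(i). For $Y=S$ the left-hand side is equivalent to $\tn\chi<\infty$, where $\chi_s:=\vph_s-v_{k-1}S_s^{t_{k-1}}$ on $J_k$. Let $M$ be the stochastic integral of $\chi_-$ with respect to $X$. On $J_k$ we have $M_s-M_{\ul s}=F_s-F_{\ul s}-v_{k-1}(S_s^{t_{k-1}}-1)$, so that
\[ \chi-(M-M_\dn)=\vph^S-\vph^S_\dn+z .\]
Lemma \ref{lem:A}(ii) with $(a,b]=(0,1]$ gives $\tn{M-M_\dn}\le C|\tau|^{1/r}\tn\chi$. This is at most $\frac12\tn\chi$ for small $|\tau|$, and \eqref{eq:z} follows.

By Lemma \ref{lem:dec}(iii), the right-hand side of \eqref{eq:z} dominates $\tn z$, and hence $A(\vph^Y;\tau)$, up to a constant. It equals $A(\vph^Y;\tau)$ for $z=0$. This proves the first assertion.

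Lemma \ref{lem:A}(ii) also gives $A((F_t);\tau)\lesssim|\tau|^{1/r}\|F\|_p$, which proves \eqref{eq:XS} for large $N$. For the finitely many remaining $N$ both sides are equivalent to $\|F\|_p$ by \eqref{eq:phi}.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $\theta>0$, $q\in[1,\infty]$, $\eta\in(0,1]$ and $Y\in\{X,S\}$. For $F\in\M_p$ consider the assertions
\begin{enumerate}[{\rm(i)}]
\item $F\in\B^{\eta\theta}_{p,q}$,
\item $\big\|\big(N^{\frac\theta2-\frac1q}a_Y(F;\tau_N^\eta)\big)_{N\ge1}\big\|_{\ell_q}<\infty$.
\end{enumerate}
{\rm(a)} If $\theta<\theta_*$, then {\rm(i)} and {\rm(ii)} are equivalent. The sum of $\|F\|_p$ and the expression in {\rm(ii)} is equivalent to $\|F\|_{\B^{\eta\theta}_{p,q}}$.

\noindent{\rm(b)} If $\theta\ge\theta_*$, then there is an $F\in\M_p$ which satisfies {\rm(i)} but not {\rm(ii)}.
\end{theorem}

The proof needs three lemmas. Both (i) and (ii) will be compared with the numbers
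\[ e_j(\vph):=\kappa(2^{-j})\,\|\vph_{b_{j+1}}-\vph_{b_j}\|_p,\qquad j\ge0,\]
which we also denote by $e_j(F)$ or $e_j$.

\begin{lemma}\label{lem:e}
For every $L_p$-martingale $\vph$ on $[0,1)$ the following holds.
\begin{enumerate}[{\rm(i)}]
\item $e_j\lesssim A(\vph;\tau_N^\eta)$ whenever $N\le2^{j\eta}$.
\item $A(\vph;\tau_N^\eta)\lesssim\sum_j\min\{1,(2^{j\eta}/N)^{1/r}\}e_j$.
\item $\tn{(\vph-\vph_a)\one_{(a,1)}}\lesssim\sum_{j:\,b_{j+1}>a}e_j$ for $a\in[0,1)$.
\item $|\vph_0|+\sup_je_j\lesssim\tn\vph\lesssim|\vph_0|+\sum_je_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N\le2^{j\eta}$, then $t_{N-1}\le b_j$. So $Q([u,\ol u])\ge Q((b_{j+1},1])$ for $u\in(b_j,b_{j+1}]$, and (i) follows from Lemma \ref{lem:A}(i) and (B).

For (ii) write $\vph-\vph_0=\sum_j(\vph_{\cdot\wedge b_{j+1}}-\vph_{\cdot\wedge b_j})$. By \eqref{eq:nets}, Lemma \ref{lem:A}(ii) applies to the $j$-th term with $h=2^{-j}$ and $\vare=h\min\{1,2^{j\eta}/(\eta N)\}$. Assertion (iii) is (ii) for $N=1$ and the martingale $\vph_{\cdot\vee a}-\vph_a$, extended by $0$ on $[0,a]$. Finally, (iv) follows from \eqref{eq:phi} and from (iii) with $a=0$.
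\end{proof}

\begin{lemma}\label{lem:besov}
For $0<\theta\le\theta_*$, $q\in[1,\infty]$ and $F\in\M_p$ one has
\[ \|F\|_{\B^\theta_{p,q}}\sim\|F\|_p+\big\|(2^{j\theta/2}e_j(F))_{j\ge0}\big\|_{\ell_q}.\]
\end{lemma}

\begin{proof}
(a) We show that for $G\in\M_p$ and $0<t\le1$,
\begin{equation}\label{eq:ePt}
 e_j(P_tG)\lesssim\min\{1,(2^{-j}/t)^{\frac1r+\gamma}\}\|G\|_p .
\end{equation}
By Lemma \ref{lem:e}(iv) we may assume $2^{-j}\le t$. Let $\psi$ be the integrand of $G$, $u:=b_{j+1}$ and $v:=b_j$, so that $1-v/u\le2^{-j}$. Lemma \ref{lem:RT}(i) and \eqref{eq:phi} give
\[ \|P_{t/2}\psi_u\|_p\le\|\psi_{ue^{-t/2}}\|_p\le\|\psi_{e^{-t/2}}\|_p\lesssim\|G\|_p/\kappa(t).\]
By \eqref{eq:TF} and Lemma \ref{lem:RT}(ii),
\[ e_j(P_tG)\le\kappa(2^{-j})\|(1-\E_v)P_{t/2}P_{t/2}\psi_u\|_p\lesssim\frac{\kappa(2^{-j})}{\kappa(t)}\Big(\frac{2^{-j}}t\Big)^\gamma\|G\|_p .\]
Now Lemma \ref{lem:norm}(iv) yields \eqref{eq:ePt}.

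We apply \eqref{eq:ePt} to the terms of the $L_p$-convergent series
\[ F=P_1F+\sum_{i\ge1}P_{2^{-i}}(F-P_{2^{-i}}F).\]
With $c:=\frac1r+\gamma$ we get
\[ e_j(F)\lesssim2^{-jc}\|F\|_p+\sum_{i\ge1}\min\{1,2^{(i-j)c}\}\,w_1(F,2^{-i}).\]
Since $0<\theta/2<\min\{c,1\}$, Young's convolution inequality and \eqref{eq:besov} prove the estimate $\gtrsim$ of the lemma.

(b) Fix an integer $m\ge1/\gamma$, and let $R_t:=(1-e^{-t}P_t)^m$ and $\delta_j:=\|\vph_{b_{j+1}}-\vph_{b_j}\|_p$. Put $u:=b_{j+2}$, $v:=b_{j+1}$ and $\rho':=b_j/u$. By Lemma \ref{lem:RT}(i), the random variable
\[ G:=(1-T_{\rho'})\vph_u=\E(\vph_u-\vph_{b_j}|\G_u)\]
has mean zero and $\|G\|_p\le\delta_j+\delta_{j+1}$. The series $\sum_{k\ge0}T_{\rho'}^kG$ telescopes and converges to $\vph_u-\vph_0$ in $L_p$. We have $1-v/u\ge2^{-j-2}$ and $2\gamma m\ge2$. So for $t2^j\le1$, Lemma \ref{lem:RT}(iii) gives
\[ \|R_t(\vph_v-\vph_0)\|_p\le\sum_{k\ge0}\|R_t\E_vT_{\rho'}^kG\|_p\lesssim(t2^j)^2(\delta_j+\delta_{j+1}).\]
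Apply $1-\E_{b_j}$, and use the trivial bound $\|R_t\|\le2^m$ if $t2^j>1$. This yields
\[ e_j(R_t\vph)\lesssim\min\{1,(t2^j)^2\}(e_j+e_{j+1}).\]
By \eqref{eq:TF}, $R_t\vph$ is the integrand of $(1-P_t)^mF$. Hence Lemma \ref{lem:e}(iv) shows that
\[ w_m(F,2^{-i})\lesssim2^{-2i}\|F\|_p+\sum_j\min\{1,2^{2(j-i)}\}e_j .\]
Young's inequality and \eqref{eq:besov} complete the proof.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $0<s<c$ and $\eta\in(0,1]$. Suppose that non-negative sequences satisfy $x_j\lesssim y_N$ for $N\le2^{j\eta}$, and $y_N\lesssim\sum_j\min\{1,(2^{j\eta}/N)^c\}x_j$. Then
\[ \|(2^{j\eta s}x_j)_{j\ge0}\|_{\ell_q}\sim\|(N^{s-1/q}y_N)_{N\ge1}\|_{\ell_q}.\]
\end{lemma}

\begin{proof}
The interval $[2^{j\eta}/2,2^{j\eta}]$ contains at least $2^{j\eta}/4$ integers, and each integer lies in boundedly many of these intervals. Averaging $x_j\lesssim y_N$ over them gives $\lesssim$. Conversely, for $2^{i\eta}\le N<2^{(i+1)\eta}$ we have
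\[ N^sy_N\lesssim\sum_j2^{-\eta\min\{s,c-s\}|i-j|}\,2^{j\eta s}x_j .\]
The sum of $1/N$ over these $N$ is bounded, so Young's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\underline{Part (a)}: By Lemma \ref{lem:e}(i),(ii), we may use Lemma \ref{lem:sum} with $x_j=e_j$, $y_N=A(\vph;\tau_N^\eta)$, $s=\theta/2$ and $c=1/r$. Together with Lemma \ref{lem:besov} this proves the claim with $A(\vph;\tau_N^\eta)$ in place of $a_Y(F;\tau_N^\eta)$. Since $(N^{\theta/2-1/q-1/r})_N\in\ell_q$, relation \eqref{eq:XS} finishes the proof.

\smallskip
\underline{Part (b)}: Suppose that (i) implies (ii). Each $a_Y^{\opt}(\cdot;\tau)\le a_Y^{\simp}(\cdot;\tau)$ is a continuous seminorm on the Banach space $\M_p\cap\B^{\eta\theta}_{p,q}$. By the uniform boundedness principle,
\begin{equation}\label{eq:ubp}
 \big\|\big(N^{\frac\theta2-\frac1q}a_Y^{\opt}(F;\tau_N^\eta)\big)_N\big\|_{\ell_q}\le C\|F\|_{\B^{\eta\theta}_{p,q}}\qquad\text{for }F\in\M_p .
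\end{equation}
We disprove \eqref{eq:ubp} with exponential integrands.

\emph{Step 1: the integrands.} Choose L\'evy martingales $Z^n$ according to the first of the following cases that applies.
\begin{enumerate}[(1)]
\item If $r=p$ and $\nu\ne0$, let $Z^n_t:=\widetilde\cN((0,t]\times B)$ for a fixed set $B$ with $\lambda:=\nu(B)\in(0,\infty)$.
\item If $r=2$ and $\sigma\ne0$, let $Z^n:=W$.
\item Otherwise $p<2=r$ and $\nu(\R)=\infty$. Let $Z^n_t:=\lambda_n^{-1/2}\widetilde\cN((0,t]\times\{|x|>1/n\})$ with $\lambda_n:=\nu(|x|>1/n)$. Given $j$, we only use $n$ with $\lambda_n\ge2^j$.
\end{enumerate}
Let $K:=2^{j/r}$ and $E:=\mathcal E(KZ^n)$. This is a positive symmetric martingale with stationary independent multiplicative increments. Put $p_0:=\min\{p,r\}$. For $j\ge j_0$ and $0<h\le2^{-j}$ we have, uniformly in $j$ and $n$,
\begin{equation}\label{eq:E}
\begin{gathered}
 \|E_t\|_p=\exp(c2^jt)\quad\text{with }c\sim1,\\
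 \|E_h-1\|_p\lesssim(2^jh)^{1/r}\lesssim\liminf_n\|E_h-1\|_{p_0}.
\end{gathered}
\end{equation}

In case (1), $E_h=(1+K)^{n_h}e^{-K\lambda h}$ with $n_h:=\cN((0,h]\times B)$, and $pc2^j=\lambda((1+K)^p-1-pK)$. The upper bound follows from $K\lambda h\lesssim(2^jh)^{1/p}$ on $\{n_h=0\}$ and from $\E[(1+K)^{pn_h};n_h\ge1]\le e^{\lambda h(1+K)^p}-1$. For the lower bound note that $E_h-1\ge K/2$ on $\{n_h=1\}$ if $j$ is large. In case (2), \eqref{eq:E} follows by Brownian scaling. In case (3), $pc2^j=\lambda_n((1+k)^p-1-pk)$ with $k=(2^j/\lambda_n)^{1/2}\le1$. Moreover, $\|E_h-1\|_2^2=e^{2^jh}-1$, and $E_h$ converges in law to the variable of case (2).

Let $\vph^j$ be the positive multiple of $E$ with $\kappa(2^{-j})\|\vph_1^j\|_p=2^{-j\eta/r}$, and let $F^j\in\M_p$ be its integral. Both also depend on $n$.

\emph{Step 2: two estimates.} For $l\ge j$, Lemma \ref{lem:norm}(iv) and \eqref{eq:E} give $e_l(F^j)\lesssim2^{-j\eta/r}2^{-2(l-j)/r}$. For $l<j$ they give $e_l(F^j)\lesssim2^{-j\eta/r}2^{j-l}\exp(-c2^{j-l-1})$, and likewise $|\vph_0^j|\lesssim2^{-j\eta/r}2^j\exp(-c2^j)$. Using Lemma \ref{lem:e}(iv), we conclude that
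\begin{equation}\label{eq:up}
 2^{l\eta/r}e_l(F^j)\lesssim2^{-|l-j|/r}\qquad\text{and}\qquad\|F^j\|_p\lesssim2^{-j\eta/r}.
\end{equation}

Next let $J$ be the union of those intervals of $\tau_N^\eta$ that lie in $(b_j,b_{j+1}]$. For $N\ge N_j$ we have $|J|\ge2^{-j-2}$, and by \eqref{eq:nets} each of these intervals has length $\gtrsim2^{-j(1-\eta)}/N$. For $t\in J$,
\[ \E_{b_j}|\vph^j_t-\vph^j_{\ul t}|^{p_0}\ge(\vph^j_{b_j})^{p_0}\,\E|E_{t-\ul t}-1|^{p_0}.\]
Lemma \ref{lem:norm}(i),(ii) and the conditional Jensen inequality therefore yield
\[ A(\vph^j;\tau_N^\eta)\gtrsim\kappa(2^{-j})\|\vph^j_{b_j}\|_p\Big(\frac1{|J|}\int_J\E|E_{t-\ul t}-1|^{p_0}dt\Big)^{1/p_0}.\]
By \eqref{eq:E} and Fatou's lemma, with a constant independent of $j$,
\begin{equation}\label{eq:low}
 \liminf_nA(\vph^j;\tau_N^\eta)\gtrsim2^{-j\eta/r}(2^{j\eta}/N)^{1/r}=N^{-1/r}\qquad(N\ge N_j).
\end{equation}

\emph{Step 3: the case $\theta>\theta_*$ or $q<\infty$.} By \eqref{eq:XS}, \eqref{eq:up} and \eqref{eq:low} we can fix $j$ so large that $\liminf_na_Y^{\opt}(F^j;\tau_N^\eta)\gtrsim N^{-1/r}$ for $N\ge N_j$. Since $T_{1/2}\mathcal E(2KZ^n)=\mathcal E(KZ^n)$, relation \eqref{eq:TF} shows that $F^j=T_{1/2}G^n$ with $\sup_n\|G^n\|_p<\infty$. Interpolation gives $\|(1-P_t)^mT_{1/2}\|_{L_p\to L_p}\le C_mt^{2\gamma m}$ for every $m$. Hence $F^j$ is bounded in $\B^{\eta\theta}_{p,q}$ as $n\to\infty$. Now \eqref{eq:ubp} and Fatou's lemma give $(N^{\theta/2-1/q-1/r})_N\in\ell_q$, which is false.

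\emph{Step 4: the case $\theta=\theta_*$ and $q=\infty$.} Let $F=\sum_{j=j_0+1}^{j_0+d}\pm F^j$. By \eqref{eq:up} and Lemma \ref{lem:besov}, $\|F\|_{\B^{\eta\theta_*}_{p,\infty}}\lesssim1$, whatever $d$ and the signs are. So \eqref{eq:ubp} and \eqref{eq:XS} give $a_X^{\simp}(F;\tau_N^\eta)\lesssim N^{-1/r}$.

On the other hand, choose first $N$ and then $n$ so large that $a_X^{\simp}(F^j;\tau_N^\eta)\gtrsim N^{-1/r}$ for all $d$ values of $j$. The quantity $a_X^{\simp}(F;\tau)$ is the $L_p$-norm of a linear function of $F$, and $L_p$ has cotype $\max\{p,2\}$. Thus for some choice of signs $a_X^{\simp}(F;\tau_N^\eta)\gtrsim d^{1/\max\{p,2\}}N^{-1/r}$. For large $d$ this is a contradiction.
\end{proof}

We turn to the limiting rate. Suppose that $X$ has index $\alpha$. For a martingale $M$ let $\Lambda_M:=d[M]$ if $\alpha=2$, and $\Lambda_M:=\sum_u|\Delta M_u|^\alpha\delta_u$ otherwise. Put
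\[ V_\eta(M):=\Big\|\Big(\int_{(0,1)}(1-u)^{1-\eta}\Lambda_M(du)\Big)^{1/\alpha}\Big\|_p .\]
For the Brownian motion this is the functional used in \cite[Theorem 1.2]{GT}.

\begin{theorem}\label{thm:limit}
Let $X$ have index $\alpha$, and let $\eta\in(0,1]$, $Y\in\{X,S\}$ and $F\in\M_p$. Then
\begin{equation}\label{eq:liminf}
 \liminf_{N\to\infty}N^{1/\alpha}a_Y(F;\tau_N^\eta)\gtrsim V_\eta(\vph^Y).
\end{equation}
Moreover, $\sup_NN^{1/\alpha}a_Y(F;\tau_N^\eta)<\infty$ is equivalent to
\begin{enumerate}[{\rm(i)}]
\item $V_\eta(\vph^Y)<\infty$, if $\alpha\le2$;
\item $V_\eta(\vph)<\infty$ and $F\in\B^{2\eta/p}_{p,\infty}$, if $\alpha>2$, that is, if $p>2$ and $\nu\ne0$;
\item $F\in\B^{2\eta/p}_{p,p}$, if $X$ is compound Poisson.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:red} it suffices to consider $A(M;\tau_N^\eta)$ with $M=\vph^Y$. Lemma \ref{lem:A}(i) reads
\begin{equation}\label{eq:Aalpha}
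 A(M;\tau)^p\sim\E\Big(\int_0^1([M]_s-[M]_{\ul s})^{\alpha/2}ds\Big)^{p/\alpha}.
\end{equation}
For any measure $\Lambda$ one has $\int_0^1\Lambda((\ul s,s])ds=\int(\ol u-u)\Lambda(du)$.

\smallskip
\underline{Proof of \eqref{eq:liminf}}: Fix $T<1$ and $\vare>0$. If $\alpha=2$, let $\Lambda$ be the restriction of $\Lambda_M$ to $(0,T]$, and let $\Omega_N:=\Omega$. Otherwise restrict further to the jumps of modulus larger than $\vare$, and let $\Omega_N$ be the event that no $J_k$ contains two of them. Then $\one_{\Omega_N}\to1$ a.s. Put
\[ Z:=\int(1-u)^{1-\eta}\Lambda(du),\qquad Z_N:=\one_{\Omega_N}\int\eta N(\ol u-u)\Lambda(du)\le Z,\]
and $c:=p/\alpha$. By \eqref{eq:Aalpha}, $N^cA(M;\tau_N^\eta)^p\gtrsim\E Z_N^c$.

Let $U:=Z^{c-1}\one_{\{0<Z\le R\}}$ with $R>0$. The measure $B\mapsto\E[U\Lambda(B)]$ is finite, and it is absolutely continuous by \eqref{eq:repr}. The functions $\eta N(\ol u-u)$ converge weak$^*$ in $L_\infty(0,T)$ to $\frac12(1-u)^{1-\eta}$. Hence $\E UZ_N\to\frac12\E UZ$. The inequality $x^c\ge4^{-c}(x-\frac14)$ on $[0,1]$, used for $x=Z_N/Z$, gives
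\[ \liminf_N\E Z_N^c\ge4^{-c-1}\,\E Z^c\one_{\{Z\le R\}}.\]
Now let $R\uparrow\infty$, $T\uparrow1$ and $\vare\downarrow0$.

\smallskip
\underline{(i)}: If $\alpha<2$, then $\sigma=0$ and $[M]$ is the sum of its jumps. So for $\alpha\le2$ we have $([M]_s-[M]_{\ul s})^{\alpha/2}\le\Lambda_M((\ul s,s])$. By \eqref{eq:Aalpha} and \eqref{eq:nets}, $A(M;\tau_N^\eta)\lesssim N^{-1/\alpha}V_\eta(M)$. The converse is \eqref{eq:liminf}.

\smallskip
\underline{(ii)}: Here $\alpha=r=p$, so by \eqref{eq:XS} we may take $M=\vph$. Necessity follows from \eqref{eq:liminf}, from Lemma \ref{lem:e}(i) with $N=\lfloor2^{j\eta}\rfloor$, and from Lemma \ref{lem:besov}.

For sufficiency we may assume by homogeneity that $V_\eta(\vph)\le1$ and $e_j\le2^{-j\eta/p}$. By Lemma \ref{lem:e}(iii), the interval $J_N$ contributes $\lesssim1/N$ to \eqref{eq:Aalpha}. By (B), the other intervals contribute at most a multiple of
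\[ \E\int(\ol u-u)\Lambda_\vph(du)+\sum_{k<N}|J_k|\,\E\big(\langle\vph\rangle_{t_k}-\langle\vph\rangle_{t_{k-1}}\big)^{p/2}.\]
The first term is at most $1/(\eta N)$.

For the second term write $\vph_t=\sum_nI_n(g_n\one_{(0,t]}^{\otimes n})$ with symmetric $g_n$. Then $\langle\vph\rangle_t=\int_0^tH_u^2du$, where $H_u$ is the norm of the $L_2(\mu)$-valued martingale
\[ x\mapsto\sum_{n\ge1}nI_{n-1}\big(g_n(\cdot,x)\one_{(0,u]}^{\otimes(n-1)}\big).\]
Thus $H$ is a submartingale, and Jensen's inequality and (B) give
\[ 2^{-(j+1)/2}\|H_{b_j}\|_p\le\Big\|\Big(\int_{b_j}^{b_{j+1}}H_u^2du\Big)^{1/2}\Big\|_p\lesssim\|\vph_{b_{j+1}}-\vph_{b_j}\|_p\lesssim2^{j(1-\eta)/p}.\]
As $\|H_u\|_p$ is non-decreasing, we get $\|H_u\|_p^p\lesssim(1-u)^{\eta-1-p/2}$. For $l:=N-k\ge1$ one has $(1-t_k)^\eta=l/N$ and $|J_k|\lesssim(1-t_k)/l$. Hence the second term is at most
\[ \sum_{k<N}|J_k|^{1+p/2}\|H_{t_k}\|_p^p\lesssim\frac1N\sum_{l\ge1}l^{-p/2}\lesssim\frac1N .\]

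\smallskip
\underline{(iii)}: Again $\alpha=r=p$, and we may take $M=\vph$. By Lemma \ref{lem:dec}(ii),
\[ V_\eta(\vph)^p\sim\sum_j2^{-j(1-\eta)}\|\vph_{b_{j+1}}-\vph_{b_j}\|_p^p\sim\sum_j2^{j\eta}e_j^p .\]
So Lemma \ref{lem:besov} reduces (iii) to (i) and (ii).
\end{proof}

\begin{remark}
By \eqref{eq:liminf}, an error $o(N^{-1/\alpha})$ forces $\Lambda_{\vph^Y}=0$. For $\alpha\le2$ this means that $F$ is a multiple of $Y_1-Y_0$. For $\alpha>2$ it means that $\vph^Y$ is continuous.
\end{remark}

If $\alpha=r$, Theorems \ref{thm:main} and \ref{thm:limit} cover all power rates up to the limiting one. This is so unless $p<2$, $\sigma=0$ and $\nu(\R)=\infty$. In that case there can be a range of rates between $N^{-1/2}$ and $N^{-1/\alpha}$, which by Theorem \ref{thm:main}(b) the spaces $\B^\theta_{p,q}$ do not describe. We use instead, in the spirit of \cite{GY},
\[ \omega(F,h):=\|F-\E(F|\F^h)\|_p,\qquad\F^h:=\sigma(X_t-X_h:h\le t\le1).\]
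This modulus measures the influence of the path on $[0,h]$. For $h\le h'$ one has $\omega(F,h)\le2\omega(F,h')$.

\begin{theorem}\label{thm:beyond}
Let $1<p<2$, let $\beta$ be admissible, and let $F\in\M_p$ and $a_N:=a_X(F;\tau_N^1)$. Then
\begin{align}
 \omega(F,\tfrac1{2N})&\lesssim a_N+N^{-1/\beta}\|F\|_p,\label{eq:inv}\\
 a_N&\lesssim\sum_{j\ge0}\min\{1,(2^j/N)^{1/\beta}\}\,\omega(F,2^{-j}).\label{eq:dir}
\end{align}
Consequently, for $0<s<1/\beta$ and $q\in[1,\infty]$,
\[ (N^{s-1/q}a_N)_N\in\ell_q\iff(2^{js}\omega(F,2^{-j}))_j\in\ell_q .\]
If $X$ has index $\alpha$, this holds for all $0<s<1/\alpha$.
\end{theorem}

\begin{proof}
The equivalence follows from \eqref{eq:inv}, \eqref{eq:dir} and Lemma \ref{lem:sum}, applied to $x_j=\omega(F,2^{-j-1})+2^{-j/\beta}\|F\|_p$ and $y_N=a_N+N^{-1/\beta}\|F\|_p$. An index is always admissible. It remains to prove the two inequalities.

\emph{Step 1: preparations.} Let $t_i=i/N$, and recall that $a_N\sim A(\vph;\tau_N^1)$. We identify a vector $(y_i)$ with the function $\sum_iy_i\one_{J_i}$. For $s\in[h,1)$ put $D^h_s:=\vph_s-\E(\vph_s|\F^h)$, which is a martingale in $s$. Passing to the limit in Riemann sums shows that $F-\E(F|\F^h)=F_h+\int_{(h,1)}D^h_{s-}dX_s$. Hence
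\begin{equation}\label{eq:omega}
 \omega(F,h)\sim\|F_h\|_p+\tn{D^h\one_{(h,1)}}.
\end{equation}

Write $\vph_t=f_t(\xi_t)$ and $g^h_u(y,z):=f_{u+h}(y+z)-f_u(y)$. The process $\xi$ has stationary independent increments, so
\[ \vph_{u+h}-\vph_u=g_u^h(\xi_u,\xi_{u+h}-\xi_u)\qquad\text{and}\qquad D^h_{u+h}=g^h_u(\xi_{u+h}-\xi_h,\xi_h).\]
If $\zeta$ is an independent copy of $\xi_h$, then in the sense of finite-dimensional distributions
\begin{equation}\label{eq:law}
 (D^h_{u+h})_u\overset d=\big(g^h_u(\xi_u,\zeta)\big)_u .
\end{equation}
In particular, $D^h_{1-h}$ has the law of $\vph_{1-h}-\vph_{1-2h}$. By \eqref{eq:omega} and Lemma \ref{lem:dec}(iii),
\begin{equation}\label{eq:eomega}
 e_j\lesssim\omega(F,2^{-j-1}).
\end{equation}
Below, $\zeta,\zeta_1,\zeta_2,\dots$ are copies of $\xi_h$, independent of each other and of $X$, and $G_i(z):=g^h_{t_{i-1}}(\xi_{t_{i-1}},z)$.

\emph{Step 2: proof of \eqref{eq:inv}.} Let $h:=1/(2N)$ and $u_i:=t_{i-1}+h$ for $i=1,\dots,N$. For non-negative random variables $y_i$ and independent $y_i'$ with the same marginal laws one has
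\[ \E\Big(\sum_iy_i\Big)^{p/2}\le2\,\E\Big(\sum_iy_i'\Big)^{p/2}\]
(cf.\ \cite{dlP}). Indeed, with $x_i:=\E(1-e^{-\lambda y_i})$,
\[ \E(1-e^{-\lambda\sum y_i})\le\min\Big\{1,\sum_ix_i\Big\}\le2\Big(1-\prod_i(1-x_i)\Big),\]
and we integrate against $\lambda^{-1-p/2}d\lambda$. We use \eqref{eq:law}, then this inequality for fixed $\xi$ and $Q$, then (T) for fixed $Q$, and finally Lemma \ref{lem:dec}(iii) on the intervals $(u_i,t_i]$. This gives
\[ \tn{(D^h_{u_i})_i}=\tn{(G_i(\zeta))_i}\lesssim\tn{(G_i(\zeta_i))_i}\lesssim\tn{(\vph_{u_i}-\vph_{t_{i-1}})_i}\lesssim a_N .\]
By Lemma \ref{lem:dec}(iii) and rearrangement invariance, the left-hand side controls $\tn{D^h\one_{(h,u_N]}}$ and $\tn{D^h_{u_N}\one_{(u_N,1)}}$. Moreover, Lemma \ref{lem:A}(i) gives
\[ \tn{(D^h-D^h_{u_N})\one_{(u_N,1)}}\le2\tn{(\vph-\vph_{u_N})\one_{(u_N,1)}}\lesssim a_N .\]
Finally, $\|F_h\|_p\lesssim\kappa(h)|\vph_0|+a_N$ and $\kappa(h)\lesssim N^{-1/\beta}$. Now \eqref{eq:omega} yields \eqref{eq:inv}.

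\emph{Step 3: reduction of \eqref{eq:dir}.} From now on $h:=1/N$. By Lemma \ref{lem:e}(iii) and \eqref{eq:eomega}, the contribution of $J_N$ to $A(\vph;\tau_N^1)$ is bounded by the right-hand side of \eqref{eq:dir}. By Lemma \ref{lem:dec}(iii) and (T), the contribution of the other intervals is
\[ \lesssim\tn{(\vph_{t_i}-\vph_{t_{i-1}})_{i<N}}\lesssim\tn{(G_i(\zeta_i))_{i<N}}.\]
For $l\ge0$ with $2^l<N$ define
\[ \cI_l:=\{1,\dots,N-2^l\},\quad Y_l(z):=\|(G_i(z))_{i\in\cI_l}\|_*,\quad m_l^p:=\E_\zeta\max_{k\le2^l}Y_l(\zeta_k)^p,\]
where $\E_\zeta$ integrates the $\zeta_k$ only. For larger $l$ let $\cI_l:=\emptyset$. It suffices to show that
\begin{equation}\label{eq:two}
 \big(\E_\zeta\|(G_i(\zeta_i))_{i<N}\|_*^p\big)^{\frac1p}\lesssim\sum_l2^{-l/\beta}m_l\quad\text{and}\quad\|m_l\|_p\lesssim\omega(F,2^lh).
\end{equation}

\emph{Step 4: the first estimate in \eqref{eq:two}.} Fix $\xi$. Let $U_l:=\{Y_l>2m_l\}$, and let $U_{-1}$ be the whole space. By Markov's inequality, with probability at least $1/2$ none of $\zeta_1,\dots,\zeta_{2^l}$ lies in $U_l$. Considering the events that exactly one of them does, we find
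\begin{equation}\label{eq:U}
 \PP(\zeta\in U_l)\le2^{-l},\qquad\E_\zeta Y_l(\zeta)^p\one_{U_l}(\zeta)\le2^{1-l}m_l^p .
\end{equation}
Define
\[ y_i^l:=|G_i(\zeta_i)|\one_{\cI_l}(i)\one_{U_{l-1}\setminus U_l}(\zeta_i),\qquad z_i^l:=|G_i(\zeta_i)|\one_{\cI_l\setminus\cI_{l+1}}(i)\one_{U_l}(\zeta_i).\]
Looking at the first $l$ with $\zeta_i\notin U_l$, we see that $|G_i(\zeta_i)|\le\sum_l(y_i^l+z_i^l)$. If $m_l=0$, then $y^l=z^l=0$ a.s., so we may assume $m_l>0$.

Let $t:=2^{-l/\beta}m_l$. Admissibility gives $\Phi(2^{l/\beta}u)\lesssim2^l(1+\Phi(u))$ for all $u\ge0$. Outside $U_l$, Lemma \ref{lem:norm}(iii) gives $\frac1N\sum_{i\in\cI_l}\Phi(|G_i|/m_l)\lesssim1$. Using that lemma once more, and the fact that all $\zeta_i$ have the law of $\zeta$, we get
\begin{align*}
 \E_\zeta\|y^l/t\|_*^p&\lesssim1+\E_\zeta\Big[\one_{U_{l-1}\setminus U_l}(\zeta)\frac1N\sum_{i\in\cI_l}\Phi\Big(\frac{|G_i(\zeta)|}t\Big)\Big]\\
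 &\lesssim1+2^l\,\PP(\zeta\in U_{l-1})\lesssim1 .
\end{align*}
The set $\cI_l\setminus\cI_{l+1}$ consists of $n\le2^l$ consecutive indices. Subadditivity, Lemma \ref{lem:norm}(i),(iv) and \eqref{eq:U} yield
\begin{align*}
 \E_\zeta\|z^l\|_*^p&\le\kappa(h)^p\,\E_\zeta\Big[\one_{U_l}(\zeta)\sum_{i\in\cI_l\setminus\cI_{l+1}}|G_i(\zeta)|^p\Big]\\
 &\le n\frac{\kappa(h)^p}{\kappa(nh)^p}\,\E_\zeta\one_{U_l}(\zeta)Y_l(\zeta)^p\lesssim2^{l(1-p/\beta)}2^{-l}m_l^p=t^p .
\end{align*}
Summing over $l$ proves the first estimate.

\emph{Step 5: the second estimate in \eqref{eq:two}.} Let $n:=2^l$. Let $\zeta_1',\dots,\zeta_n'$ be further independent copies of $\xi_h$, with partial sums $\Sigma_k$. Given $\xi$, the vectors
\[ M_k:=\big(f_{t_{i-1}+kh}(\xi_{t_{i-1}}+\Sigma_k)-f_{t_{i-1}}(\xi_{t_{i-1}})\big)_{i\in\cI_l},\qquad k=0,\dots,n,\]
form a martingale with $M_0=0$. By \eqref{eq:law}, $M_n$ has the law of $(D^{nh}_{t_{i-1}+nh})_{i\in\cI_l}$. So Lemma \ref{lem:dec}(iii) and \eqref{eq:omega} give $\tn{M_n}\lesssim\omega(F,nh)$.

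The differences of $M$ are $d_k(\zeta_k')$, where
\[ d_k(z):=\big(g^h_{t_{i-1}+(k-1)h}(\xi_{t_{i-1}}+\Sigma_{k-1},z)\big)_{i\in\cI_l}.\]
By (T) and Doob's inequality,
\[ \big\|\max_k\|d_k(\zeta_k)\|_*\big\|_p\lesssim\big\|\max_k\|d_k(\zeta_k')\|_*\big\|_p\lesssim\omega(F,nh).\]
Integrating out $\zeta_1',\dots,\zeta_n'$ turns $d_k(\zeta_k)$ into $(G_i(\zeta_k))_{i\in\cI_l}$, by the martingale property of $\vph$. By Jensen's inequality the left-hand side is therefore at least $\|m_l\|_p$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The digital option}
Let $\sigma\ne0$ and $X_1\in L_{\max\{p,2\}}$, and let $F$ be the Galtchouk-Kunita-Watanabe projection of $\one_{(K,\infty)}(X_1)$. Denote the density of $X_h$ by $\pi_h$. It\^o's formula shows (cf.\ \cite[Lemma 4.3]{GGL}) that the integrand of $F$ is the symmetric martingale
\[ \vph_{1-h}=\int_\R\int_0^1\pi_h(K-X_{1-h}-zx)\,dz\,\frac{\mu(dx)}{\mu(\R)}.\]
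For $h\le1/2$ we claim that
\begin{equation}\label{eq:dig}
 \|\vph_{1-h}\|_p\sim h^{-\frac12(1-\frac1p)}.
\end{equation}
The upper bound holds because $\pi_{1-h}$ is uniformly bounded and $\pi_h$ is a mixture of Gaussian densities with variance $\sigma^2h$. For the lower bound keep only the atom of $\mu$ at $0$. The jump part of $X_h$ has variance $O(h)$, so Chebyshev's inequality gives $\pi_h\gtrsim h^{-1/2}$ on $[-\sqrt h,\sqrt h]$ and $\pi_{1-h}\gtrsim1$ on $[K-1,K+1]$.

Here $\kappa(h)\sim h^{1/r}$. With $\theta:=\theta_*-1+1/p$, relation \eqref{eq:dig} gives $e_j\lesssim2^{-j\theta/2}$. It also gives $e_j+\dots+e_{j+l}\gtrsim2^{-j\theta/2}$ for a fixed large $l$. If $\theta>0$, then Lemmas \ref{lem:e} and \ref{lem:besov} and \eqref{eq:XS} show that $F\in\M_p\cap\B^\theta_{p,\infty}$ and that $a_Y(F;\tau_N^1)\sim N^{-\theta/2}$ for large $N$. If $\theta\le0$, then $\nu\ne0$, $p\ge3$ and $\int_0^1\|\vph_t\|_p^pdt=\infty$. We obtain:

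\medskip
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Assumption&Smoothness of $F$&Equidistant rate\\ \hline
$\nu=0$ or $p\le2$&$\B^{1/p}_{p,\infty}$&$N^{-1/(2p)}$\\
$\nu\ne0$, $2\le p<3$&$\B^{3/p-1}_{p,\infty}$&$N^{-(3-p)/(2p)}$\\
$\nu\ne0$, $p\ge3$&$F\notin L_p$&none\\ \hline
\end{tabular}
\end{center}
\medskip

Thus for $p>2$ an arbitrarily small jump part changes the rate, which is not visible in $L_2$.

\subsection{Stable processes}
Let $X$ be $\alpha$-stable with $p<\alpha<2$, and let $F=\int_{(0,1)}X_{s-}dX_s$. Here $D^h_s=X_h$, so \eqref{eq:omega} gives $\omega(F,h)\sim h^{1/\alpha}$. By Theorem \ref{thm:beyond}, $a_X(F;\tau_N^1)=O(N^{-s})$ for every $s<1/\alpha$. On the other hand, $\sum_u|\Delta X_u|^\alpha=\infty$ a.s., so $N^{1/\alpha}a_X(F;\tau_N^1)\to\infty$ by \eqref{eq:liminf}. Hence the equivalence in Theorem \ref{thm:beyond} does not extend to $s=1/\alpha$.

\end{document}
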